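\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{a4wide}

\def\GL{\mathrm{GL}}
\def\SL{\mathrm{SL}}
\def\PSL{\mathrm{PSL}}
\def\Pic{\mathrm{Pic}}
\def\End{\mathrm{End}}
\def\Hom{\mathrm{Hom}}
\def\Sym{\mathrm{Sym}}
\def\Q{\mathbf Q}
\def\Z{\mathbf Z}
\def\C{\mathbf C}
\def\F{\mathbf F}
\def\PP{\mathbf P}
\def\Qbar{\overline{\Q}}
\def\rhobar{\overline{\rho}}
\def\Or{\mathcal O}
\def\gt{\mathfrak t}
\def\gP{\mathfrak P}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\begin{document}

\title{The degree in which a mod $p$ representation\\ becomes elliptic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A two-dimensional mod $p$ Galois representation with cyclotomic
determinant need not come from an elliptic curve when $p \ge 7$. We show
that it always does so over an extension of degree at most
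$(p-3)(p^2-1)/48$, and that this bound is attained over $\Q(t)$. Granting
the Bombieri--Lang conjecture, a proof of which has recently been
announced, we construct representations of the Galois group of $\Q$ that
come from an elliptic curve over every completion of $\Q$, but over no
number field of degree at most $p(p^2-1)/404$.
\end{abstract}

\section{Introduction}

Fix a prime $p \ge 5$ and a field $K$ of characteristic zero, and let
$$\rhobar: G_K \rightarrow \GL_2(\F_p)$$
be a continuous representation with cyclotomic determinant. We say that
$\rhobar$ is \emph{elliptic} over an extension $L$ if
$\rhobar|G_L \simeq E[p]$ for some elliptic curve $E/L$. We write
$\delta(\rhobar)$ for the least degree of such an extension. Passing to a
field over which $\rhobar$ comes from an elliptic curve, or from a similar
abelian variety, is the first step in proofs of potential
modularity~\cite{Taylor}. We ask how large that field has to be.

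For $p=5$ one always has $\delta(\rhobar)=1$ (see \cite{Rubin,SBT}). For
$p=7$ one has $\delta(\rhobar)\le 4$, because $X(7)$ is a plane quartic;
this goes back to Klein and was used by Manoharmayum~\cite{Man}. In the
other direction, Calegari~\cite{Cal} and Dieulefait~\cite{Die} found, for
each $p \ge 7$, a representation of $G_{\Q}$ with $\delta(\rhobar)>1$.
Their obstructions are local, and Calegari asked for an example with $p=7$
in which there is no local obstruction. (For failures of the Hasse
principle among twists of $X(7)$ and $X(p)$, see \cite{LGV,FM}.) Put
$$d(p) = \frac{(p-3)(p^2-1)}{48},$$
so that $d(5)=1$, $d(7)=4$, $d(11)=20$ and $d(13)=35$.

\begin{theorem} \label{theorem:exact}
For every $K$ and every $\rhobar$ we have $\delta(\rhobar)\le d(p)$. For
every $p \ge 7$ there is a surjective $\rhobar$ over $K=\Q(t)$ with
$\delta(\rhobar)=d(p)$.
\end{theorem}

Over a number field, local arguments cannot give a lower bound of this
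size. The cusps of the twisted modular curve form a rational divisor of
degree $(p^2-1)/2$, and over any completion this divisor can be moved off
the cusps. The global input we use is the Bombieri--Lang conjecture:
\begin{quote}
(BL) The rational points of a positive-dimensional variety of general type
over a number field are not Zariski dense.
\end{quote}
A proof of (BL), as a consequence of Vojta's conjecture, was announced in
December 2026 in~\cite{OAI}; an independent announcement on Vojta's
conjecture by Alp\"oge and a collaborator is reported in~\cite{Report}. We
have not checked these proofs, and we carry (BL) as a hypothesis in the
next two theorems. Theorem~\ref{theorem:exact} does not depend on it.

\begin{theorem} \label{theorem:Q}
Assume {\rm (BL)}, and let $p \ge 7$. There are infinitely many surjective
representations $\rhobar: G_{\Q} \rightarrow \GL_2(\F_p)$ with cyclotomic
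determinant that are elliptic over every completion of $\Q$ and satisfy
$$\delta(\rhobar) > \max\left(1,\ \frac{p(p^2-1)}{404}\right).$$
\end{theorem}

\begin{theorem} \label{theorem:K}
Assume {\rm (BL)}, and let $p \ge 7$. There is a number field $K_0$ such
that over every number field $K \supset K_0$ there are infinitely many
$\rhobar$ with $\delta(\rhobar) \ge d(p)/2$.
\end{theorem}

Thus, granting (BL), the largest value of $\delta(\rhobar)$ over $\Q$ has
order of magnitude exactly $p^3$, even among representations with no local
obstruction at all.

The number $d(p)$ is the degree of Klein's model of $X(p)$ by theta
constants. The invariant line bundles on $X(p)$ were determined by Adler
and Ramanan~\cite{AR} (see also \cite{Dol,Ibu}), and the upper bound is a
short deduction from this theory. For the lower bound we use the theorem
of Serre and Stark to show that no invariant linear system of smaller
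degree moves. We then take $\rhobar$ from a Shimura curve whose Jacobian
has no factor in common with that of $X(p)$. Twists of such curves by
Atkin--Lehner involutions appear in \cite{Clark,Rotger}, and the choice
among $2$, $5$ and $10$ below is borrowed from~\cite{Cal}. The idea of
applying (BL) to the total space of a family in order to control its
fibres is due to Caporaso, Harris and Mazur~\cite{CHM}.

\section{Arbitrary fields}

Let $X$ be the compact modular curve $X(p)$ over $\C$ (or $\Qbar$), let $J$
be its Jacobian, and let $G=\PSL_2(\F_p)$, a simple group of order
$p(p^2-1)/2$. The map $X \rightarrow X/G=\PP^1$ is branched over three
points, with indices $2$, $3$ and $p$. The reduced fibre over the last of
these is the divisor $C$ of cusps.

For each of the $p-1$ isomorphisms $e:\wedge^2\rhobar \simeq \mu_p$ there
is a twist $X(\rhobar,e)$ of $X$ over $K$. Away from its cusps it is the
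fine moduli space of elliptic curves $E$ with an isomorphism
$E[p]\simeq\rhobar$ taking the Weil pairing to $e$. So $\delta(\rhobar)$ is
the least degree of a non-cuspidal closed point on one of these curves.
Changing $e$ changes the action of $G$ on $X$ by an automorphism of $G$,
which will make no difference to any argument.

\subsection{Invariant line bundles}

The Hodge bundle $\omega$ of the universal generalized elliptic curve is a
line bundle on $X(\rhobar,e)$ defined over $K$, and the discriminant gives
$\omega^{12}\simeq\Or(pC)$. Fix integers $x,y$ with $px+12y=1$, and put
$$\lambda=\omega^x(yC).$$
This line bundle is also defined over $K$. Since
$\lambda^{12}\simeq\Or(C)$, it has degree $(p^2-1)/24$.

\begin{lemma}[\cite{AR}] \label{lemma:pic}
Every $G$-invariant class in $\Pic(X)$ is a power of $\lambda$. The bundle
$\lambda^{(p-3)/2}$, of degree $d(p)$, is generated by its sections.
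\end{lemma}

\begin{proof}
Let $D_2$ and $D_3$ be the other two exceptional orbits. Every free orbit
is linearly equivalent to each of $2D_2$, $3D_3$ and $pC$. As $2$, $3$ and
$p$ are pairwise coprime, the classes of invariant divisors form a cyclic
group, with a generator of degree $|G|/6p=2\deg\lambda$. By Hilbert's
Theorem 90, these are the classes of the line bundles that admit an action
of $G$. The Schur multiplier of $\SL_2(\F_p)$ is trivial, so any invariant
line bundle admits an action of $\SL_2(\F_p)$, in which $-1$ acts by a
sign. On $\lambda$ the sign is $(-1)^x=-1$. Hence $\lambda^2$ generates
the cyclic group above, and any invariant class falls into that group after
multiplying by $\lambda$ if necessary. This proves the first assertion.

Write $q=e^{2\pi i\tau}$. Klein's theta constants
$$\theta_j(\tau)=\sum_{n\in\Z}(-1)^n q^{(2pn+j)^2/8p},\qquad
j=1,3,\ldots,p-2,$$
define a $G$-equivariant morphism $X\rightarrow\PP^{(p-3)/2}$ (see
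\cite{AR,Ibu}). They have weight $1/2$ and no zeros in the upper half
plane, and their least order at each cusp is $1/8$ in the local parameter.
The pull-back of $\Or(1)$ therefore has degree
$|G|/24-|G|/8p=d(p)$. Being invariant, it is $\lambda^{(p-3)/2}$.
\end{proof}

Since $K$ is infinite, the bundle $\lambda^{(p-3)/2}$ on $X(\rhobar,e)$ has
a section over $K$ that vanishes at no cusp. Any zero of this section has
degree at most $d(p)$. This proves the upper bound in
Theorem~\ref{theorem:exact}.

\subsection{Weight $1/2$}

\begin{prop} \label{prop:half}
Let $D$ be an effective divisor on $X$ of degree less than $d(p)$ whose
class is $G$-invariant. Then $D$ is a multiple of $C$.
\end{prop}

We use the theorem of Serre and Stark~\cite[Theorem A]{SS}. The space
$M_{1/2}(N,\chi)$ has as a basis the series
$\sum_{n\in\Z}\psi(n)q^{tn^2}$, where $\psi$ is an even primitive character
of conductor $r$, $4r^2t$ divides $N$, and $\chi=\psi\chi_t$ on integers
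prime to $N$. Here $\chi_t$ is the character of $\Q(\sqrt t)$. At most one
of these series has $t=1$, and the others contain no exponent prime to
$N$. Thus:
\begin{quote}
$(*)$ If the coefficient of $q$ in a form in $M_{1/2}(N,\chi)$ vanishes,
then so does the coefficient of $q^{\nu}$ for every $\nu$ prime to $N$.
\end{quote}

\begin{proof}[Proof of Proposition~\ref{prop:half}]
By Lemma~\ref{lemma:pic}, $D$ is the divisor of an element of
$H=H^0(X,\lambda^k)$ for some $k<(p-3)/2$. The elements of $H$ are the
modular forms $f$ of weight $kx$ on $\Gamma(p)$ that are holomorphic on the
upper half plane and have order at least $-ky/p$ in $q$ at every cusp. Put
$\kappa=1-2kx$, and let $\eta$ be Dedekind's function. Then
$f\eta^{\kappa}$ has weight $1/2$, and its order in $q$ at every cusp is at
least
\begin{equation}\label{eq:order}
\frac{\kappa}{24}-\frac{ky}{p}=\frac{p-2k}{24p}>\frac{1}{8p}.
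\end{equation}
Let $h=24/\gcd(\kappa,24)$, which is $8$ or $24$ since $\kappa$ is odd. Let
$N=h^2p^2$, and put
$$g_f(\tau)=(f\eta^{\kappa})(hp\tau).$$

The forms $\eta(24\tau)$ and $\eta(8\tau)^3$ have levels $576$ and $64$, so
$\eta(hp\tau)^{\kappa}$ transforms under $\Gamma_0(N)$ with weight
$\kappa/2$ and a Dirichlet character. An element
$\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ of
$\Gamma_0(N)$ takes $f(hp\tau)$ to $(f|\gamma)(hp\tau)$, where
$$\gamma=\begin{pmatrix}a&hpb\\c/hp&d\end{pmatrix}\equiv
\begin{pmatrix}a&0\\0&d\end{pmatrix} \pmod p.$$
Hence the $g_f$ form a subspace of $M_{1/2}(\Gamma_1(N))$ that is stable
under $\Gamma_0(N)$. It is therefore the sum of its intersections with the
spaces $M_{1/2}(N,\chi)$. By (\ref{eq:order}), every exponent in every
$g_f$ exceeds $h/8\ge1$. By $(*)$, no $g_f$ contains an exponent prime to
$N$.

The terms of $f$ with exponent congruent to $j/p$ modulo $\Z$ account for
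exactly those terms of $g_f$ with exponent congruent to $hj+p(h\kappa/24)$
modulo $hp$. The integer $h\kappa/24$ is prime to $h$, so these exponents
are prime to $N$ unless $p\mid j$. We conclude that every $f\in H$ has only
integral exponents. Thus
$\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ acts trivially
on $H$, and so does its normal closure $\SL_2(\F_p)$. In particular the
divisor $D$ itself is invariant. Every orbit other than $C$ has at least
$|G|/3>d(p)$ points, so $D$ is a multiple of $C$.
\end{proof}

\subsection{$K=\Q(t)$} \label{section:family}

From now on $p\ge7$. Fix an embedding $\Qbar\rightarrow\Qbar_2$. Call a
smooth projective curve over $\Qbar$ \emph{degenerate} if its Jacobian has
potentially totally toric reduction at this place. Since $J$ has good
reduction at $2$, we have:

\begin{lemma} \label{lemma:constant}
Every morphism from a degenerate curve to a torsor under a quotient of $J$
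is constant.
\end{lemma}

By a \emph{family} over $K$ we mean a representation
$\rhobar:\pi_1(U)\rightarrow\GL_2(\F_p)$, where $U$ is a nonempty open
subset of $\PP^1_K$, with cyclotomic determinant and geometric image
$\SL_2(\F_p)$. It determines a connected $G$-cover $Y\rightarrow\PP^1$ over
$\overline K$. We write $\rhobar_t$ for its specialization at $t\in U(K)$.

\begin{prop} \label{prop:family}
There is a family over $\Q$ for which $Y$ is degenerate and the nontrivial
geometric inertia groups have order $3$.
\end{prop}

\begin{proof}
At least one $m\in\{2,5,10\}$ is a square modulo $p$, say $m\equiv c^2$.
Choose the imaginary quadratic field $F$ from the following table. Let
$B=F\oplus F\mu$ be the quaternion algebra with $\mu^2=m$ and
$\mu\alpha=\overline{\alpha}\mu$ for $\alpha\in F$. It is indefinite, and
its discriminant $D$ is as shown.
\begin{center}
\begin{tabular}{|c|c|c|}
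\hline
$m$ & $F$ & $D$ \\
\hline
$2$ & $\Q(\sqrt{-3})$ & $6$ \\
$5$ & $\Q(\sqrt{-2})$ & $10$ \\
$10$ & $\Q(\sqrt{-3})$ & $10$ \\
\hline
\end{tabular}
\end{center}
Let $\Or$ be a maximal order containing $\Or_F[\mu]$. The index is $1$, $4$
or $3$, so it is prime to $p$. The element $\mu$ normalizes $\Or$, because
it is a unit away from $D$ and the local maximal orders at primes dividing
$D$ are unique.

Consider abelian surfaces $A$ over $\Q$-schemes, with an action of $\Or$
defined after base change to $F$, such that the nontrivial automorphism of
$F$ acts on $\Or$ as conjugation by $\mu$. Note that $\mu$ itself acts on
$A$ without base change.

Here is an example over $\Q$. Let $E_0/\Q$ have complex multiplication by
$\Or_F$, and let $\Or_F[\mu]$ act on $E_0^2$ by
$$\alpha(P,Q)=(\alpha P,\overline{\alpha}Q),\qquad \mu(P,Q)=(mQ,P).$$
The $\Or$-span of the Tate module of $E_0^2$ is Galois stable. It defines a
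surface $A_0/\Q$ of the required kind, together with an isogeny
$E_0^2\rightarrow A_0$ of degree prime to $p$.

Let $\gP$ be the two-sided prime of $\Or$ above $D/2$, so that $\Or/\gP$ is
$\F_9$ or $\F_{25}$. A \emph{level structure} on $A$ will be an
$\Or$-linear isomorphism $A[\gP]\simeq A_0[\gP]$, taken up to elements of
odd order in $(\Or/\gP)^{\times}$. The moduli stack of surfaces with level
structure is a twisted form of a Shimura curve (see \cite{Buz}), and so is
smooth and proper over $\Q$. Let $\mathcal M$ be the component containing
$A_0$. It has a rational point, so it is geometrically connected. Over $\C$
it is the quotient of the upper half plane by
$$\Gamma=\{\gamma\in\Or^1:\ \gamma\bmod\gP \text{ has odd order}\},$$
where $\Or^1$ is the group of elements of norm one. Note that
$-1\notin\Gamma$.

The group $\Or^1/\pm1$ has signature $(0;2,2,3,3)$ if $D=6$, and
$(0;3,3,3,3)$ if $D=10$ (see \cite{Vig}). Its double cover $\Or^1$ has
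image in $(\Or/\gP)^{\times}$ cyclic of order $4$ or $6$ respectively. If
$D=10$ then $\Or^1=\pm\Gamma$. If $D=6$ then $\pm\Gamma$ has index two in
$\Or^1$ and contains no element of order $4$, so it corresponds to the
double cover branched at the two elliptic points of order $2$. In both
cases $\Gamma$ has signature $(0;3,3,3,3)$. Hence the coarse space of
$\mathcal M$ is $\PP^1_{\Q}$, and $\mathcal M$ agrees with it over the
complement $U$ of the four elliptic points.

Let $\rhobar$ be the $c$-eigenspace of $\mu$ on the $p$-torsion of the
universal surface over $\mathcal M$. Since $\Or/p\simeq M_2(\F_p)$, it has
rank two. By strong approximation its geometric monodromy is
$\SL_2(\F_p)$. Its determinant therefore comes from $G_{\Q}$. The fibre at
$A_0$ is $E_0[p]$, so the determinant is cyclotomic. Finally, $Y$ is a
geometric component of a Shimura curve of even discriminant whose level is
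prime to $2$. By the theorem of \v{C}erednik and Drinfeld~\cite{BC} it is a
Mumford curve over $\Qbar_2$, and so it is degenerate.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{theorem:exact}]
Let $\rhobar$ be the generic member of this family. It is surjective,
because its image contains $\SL_2(\F_p)$ and its determinant is onto. A
non-cuspidal closed point of degree $n$ on $X(\rhobar,e)$ gives a
$G$-equivariant morphism $Y\rightarrow\Sym^nX$ whose general value is a
divisor disjoint from $C$. The composite $Y\rightarrow\Pic^n(X)$ is
constant by Lemma~\ref{lemma:constant}, and its value is then
$G$-invariant. Proposition~\ref{prop:half} shows that $n\ge d(p)$.
\end{proof}

\section{Number fields}

We would like to specialize $t$ without creating points of small degree.
The difficulty is that (BL) only confines the rational points of a variety
to a proper subvariety, about which we know nothing. We get around this by
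making one cubic base change that deals with all subvarieties at once.

\subsection{Varieties of general type}

In this subsection we work over $\C$. Let $z:Y\rightarrow\PP^1$ be a
connected $G$-cover, unramified over $0$ and $\infty$. Let $Y'$ be the
smooth projective curve obtained by adjoining $s=z^{1/3}$. It is a
connected $G$-cover of the $s$-line. Let $P$ be a torsor under an abelian
variety with Lie algebra $\gt$, and suppose that $G$ acts on $P$ with
$\gt^G=0$.

\begin{lemma} \label{lemma:general}
Let $V\subset Y'\times P$ be an irreducible $G$-stable subvariety
dominating $Y'$. Suppose that its general fibre $V_y$ is irreducible of
dimension $r\ge1$ and is stable under only finitely many translations.
Then $V/G$ is of general type.
\end{lemma}

\begin{proof}
We first claim that some nontrivial irreducible subrepresentation $W$ of
$H^0(P,\Omega^r)=\wedge^r\gt^*$ restricts nontrivially to $V_y$. Suppose
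not. Then the tangent space $T\subset\gt$ at any smooth point of $V_y$ has
$\wedge^rT\subset(\wedge^r\gt)^G$, and so is $G$-stable. The derivative of
the Gauss map therefore takes values in $\Hom_G(T,\gt/T)$. This derivative
is the second fundamental form $\beta:T\times T\rightarrow\gt/T$, which is
symmetric. So $\beta$ is $G$-linear in each variable separately, and
$$gg'\beta(v,v')=\beta(gv,g'v')=g'g\,\beta(v,v')\qquad(g,g'\in G).$$
Since $G$ is perfect, it acts trivially on the span of the values of
$\beta$. As $\gt^G=0$, we get $\beta=0$. The Gauss map is thus constant,
and $V_y$ is a translate of an abelian subvariety. This contradicts the
hypothesis and proves the claim.

The vector bundle $\mathcal E=(z_*(W\otimes\Omega^1_Y))^G$ on $\PP^1$ has
$H^1(\mathcal E)=W^G=0$. Hence $\mathcal E(1)$ is generated by its
sections. In other words, $W$ is spanned at a general point of $Y$ by the
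values of those equivariant rational maps $u:Y\dashrightarrow W$ for which
$u\,dz$ is regular apart from at most simple poles above $\infty$. Choose
such a $u$ for which the $G$-invariant $(r+1)$-form
$$\Phi=ds\wedge u$$
on $Y'\times P$ restricts nontrivially to $V$.

Both $\Phi$ and $s\Phi$ are holomorphic. Away from $s=0,\infty$ this holds
because $s\mapsto s^3$ is \'etale. Above $0$ the map $u$ is regular. Above
$\infty$ it vanishes on $Y$, since $dz$ has a double pole there, so it
vanishes to order at least three on $Y'$; and $s\,ds$ has a pole of order
three.

Let $M$ be a smooth projective model of $V/G$ on which $s$ is a morphism to
$\PP^1$, and let $F_M$ be the class of a fibre. The forms $\Phi$ and
$s\Phi$ descend to rational forms of top degree on $M$. They are square
integrable, and hence holomorphic. So $K_M-F_M$ is effective. The general
fibre of $M$ is birational to $V_y$, which is of general type by Ueno's
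theorem~\cite[\S10]{Ueno}. So $K_M+cF_M$ is big for some $c>0$. It follows
that
$$(c+1)K_M=(K_M+cF_M)+c(K_M-F_M)$$
is big.
\end{proof}

\subsection{Specialization}

The reduction map on $\overline M_g(\Qbar_2)$ is locally constant. This
gives the following principle.
\begin{quote}
$(**)$ Suppose that the normalizations of the components of a stable curve
over $\Qbar$ are all degenerate (rational curves being allowed). Then every
smooth curve that is $2$-adically close enough to it in $\overline M_g$ is
degenerate.
\end{quote}

Let $W_n\subset\Pic^n(X)$ be the locus of effective classes. By a
\emph{stable coset} of degree $n$ we mean a $G$-stable translate of an
abelian subvariety of $J$, possibly a point, that is contained in $W_n$.
The identification of $X(\rhobar,e)$ with $X$ over $\C$ is well defined up
to $G$. So it makes sense to say that a divisor class on the twist lies in
a given stable coset.

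\begin{prop} \label{prop:special}
Assume {\rm (BL)}. Let $\rhobar$ be a family over a number field $K$ for
which $Y$ is degenerate, and let $a\in U(K)$, $a\ne\infty$. There exist
$b\in U(K)$ with $b\ne a,\infty$, a thin set $\Theta\subset K$, and
finitely many stable cosets with the following property. If
$s\in K\setminus\Theta$ and
$$t=\frac{a+bs^3}{1+s^3},$$
then the class of every closed point of degree at most $d(p)$ on any
$X(\rhobar_t,e)$ lies in one of these cosets.
\end{prop}

\begin{proof}
Put $z=(t-a)/(b-t)=s^3$, and form $Y'$ as above. As $b$ tends to $a$, the
branch points of the triple cover $Y'\rightarrow Y$ come together in pairs
with inverse monodromy, and $z$ tends to the constant $-1$. The stable
limit of $Y'$ thus consists of three copies of $Y$, joined by one rational
curve for each point of $Y$ above $a$. By $(**)$ we may choose $b$ so that
$Y'$ is degenerate.

Fix $e$ and $n\le d(p)$. The effective classes of degree $n$ on the curves
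$X(\rhobar_t,e)$ form a $K$-variety $\mathcal W$, fibred over an open
subset of the $s$-line. Over $\C$ it is an open subset of
$(Y'\times W_n)/G$. For a thin set $\Theta$, let $Z_{\Theta}$ be the
Zariski closure of the set of points of $\mathcal W(K)$ with
$s\in K\setminus\Theta$. Choose $\Theta$ so that $Z_{\Theta}$ is minimal,
and let $Z$ be a geometric component of $Z_{\Theta}$. Its $K$-points are
dense, so it is defined over $K$.

The component $Z$ dominates the $s$-line, since otherwise we could add one
point to $\Theta$ and shrink $Z_{\Theta}$. Its generic fibre is
geometrically irreducible. For otherwise $Z\rightarrow\PP^1$ would factor
rationally through a cover of degree greater than one. The $K$-points of a
dense open subset of $Z$ would then lie above a thin set, and again we
could shrink $Z_{\Theta}$.

So $Z$ corresponds to an irreducible $G$-stable subvariety
$V\subset Y'\times W_n$ with irreducible general fibre. The identity
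component of the stabilizer of the generic fibre of $V$ is a constant
abelian subvariety $J'\subset J$, and $J'$ is $G$-stable. Let
$P=\Pic^n(X)/J'$, and let $\overline V$ be the image of $V$ in
$Y'\times P$. We have $\gt^G=0$ because $X/G$ has genus zero. The same
quotient can be formed on the generic fibre of $Z$ over $K(s)$. Hence
$\overline V/G$ is birational to a $K$-variety dominated by $Z$, and the
$K$-points of this variety are dense.

By (BL) and Lemma~\ref{lemma:general}, the general fibre of $\overline V$
is a point. Thus $\overline V$ is the graph of an equivariant morphism
$Y'\rightarrow P$, which is constant by Lemma~\ref{lemma:constant}. This
says that $V=Y'\times T$ for a stable coset $T$. There are only finitely
many $e$, $n$ and $Z$, so the proposition follows.
\end{proof}

The map $s\mapsto t$ is totally ramified above a point of $U$, so the
pulled-back family still has geometric image $\SL_2(\F_p)$. We shall use
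two standard facts about its specializations.
\begin{enumerate}
\item The complement of a thin set is dense in $\prod_{v\in S}K_v$ for
every finite set $S$ of places \cite[Ch.~3]{Serre}. So we may impose open
conditions on $s$ at finitely many places, avoid $\Theta$, and still obtain
infinitely many different $\rhobar_t$ with the full generic image.
\item For all but finitely many places $v$, and for every specialization,
the inertia group at $v$ is contained in a geometric inertia group. It is
conjugate to the whole inertia group of a branch point $s_0\in K_v$ if
$v(s-s_0)=1$ (see \cite{Beck}).
\end{enumerate}

\subsection{$K=\Q$}

We return to the family and the notation of
section~\ref{section:family}.

\begin{lemma} \label{lemma:local}
There is a finite set $S$ of places of $\Q$, and there are nonempty open
sets $\Omega_v\subset U(\Q_v)$ for $v\in S$, with the following property.
If $t\in U(\Q)$ lies in every $\Omega_v$, then $\rhobar_t$ is elliptic over
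every completion of $\Q$.
\end{lemma}

\begin{proof}
For any $v$, let $\Omega_v$ be the set of $t\in U(\Q_v)$ with
$\rhobar_t\simeq E_0[p]$ over $\Q_v$. It is open by Krasner's lemma. It is
nonempty because $\mathcal M$ is smooth, so that $A_0$ can be moved
slightly into $U(\Q_v)$. It remains to show that for all large primes
$\ell$, every $\rhobar_t$ is elliptic over $\Q_{\ell}$. For such $\ell$ the
image of inertia has order $1$ or $3$.

If $\rhobar_t$ is unramified at $\ell$, then $X(\rhobar_t,e)$ has good
reduction. The Weil bound and Hensel's lemma give infinitely many points
over $\Q_{\ell}$.

Suppose that inertia has order $3$ and $\ell\equiv2\bmod3$. A Frobenius
element inverts the inertia group and has determinant $\ell$. So it has
trace zero and its square is $-\ell$. These properties determine the local
representation up to isomorphism, and they are shared by the $p$-torsion of
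$y^2=x^3+\ell^2$.

Suppose that inertia has order $3$ and $\ell\equiv1\bmod3$. The surface
$A$ corresponding to $t$ has quaternionic multiplication, and so has
potentially good reduction. Inertia commutes with $\Or$, and hence acts on
$A[p]$ as on two copies of $\rhobar_t$. By \cite{ST}, $A$ acquires good
reduction $\overline A/\F_{\ell}$ over $\Q_{\ell}(\ell^{1/3})$. The local
Galois group acts through the Frobenius endomorphism $\pi$ of
$\overline A$ and an automorphism $\zeta$ with $\zeta^2+\zeta+1=0$, which
commutes with $\pi$ and with $\Or$.

The centralizer of $B\otimes\Q(\zeta)$ in
$\End(\overline A_{\overline{\F}_{\ell}})\otimes\Q$ is $\Q(\zeta)$, as one
sees on the $p$-adic Tate module. An element of $\Q(\zeta)$ has degree
equal to the square of its norm. If $\ell$ were inert in $F$, then
$\mu^{-1}\pi$ would commute with $\Or$, and would be an element of
$\Q(\zeta)$ of norm $\ell/m$. This is impossible, since $2$ and $5$ are
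inert in $\Q(\zeta)$. So $\ell$ splits in $F$, and $\pi$ is an element of
$\Z[\zeta]$ of norm $\ell$.

Thus the local representation is given by a character with values in
$(\Z[\zeta]/p)^{\times}$, which takes inertia to $\langle\zeta\rangle$ and
a Frobenius element to $\pi$. The curve $y^2=x^3+1$ has an action of
$\Z[\zeta]$ over $\Q_{\ell}$. After conjugating this action if necessary,
its Frobenius is a unit times $\pi$. The two characters differ by a
character with values in $\Z[\zeta]^{\times}$, so $\rhobar_t$ comes from a
sextic twist of this curve.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:Q}]
Choose $a\in\Q$ lying in every $\Omega_v$, and apply
Proposition~\ref{prop:special}. Take $s\notin\Theta$ close to $0$ at the
places of $S$. This gives infinitely many surjective $\rhobar_t$, and by
Lemma~\ref{lemma:local} they are elliptic over every completion of $\Q$.

Let $n=\delta(\rhobar_t)\le d(p)$, and let $\gamma$ be the gonality of $X$
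over $\C$. Note that $\gamma\le d(p)$. We claim that $2n\ge\gamma$. The
class of a non-cuspidal point of degree $n$ lies in a stable coset $T$. If
$T$ is a point, then $n=d(p)$ by Proposition~\ref{prop:half}. If
$\dim T>0$, we argue as in~\cite{Frey}. Every class in $T+T$ is a sum of
two elements of $T$ in infinitely many ways. It therefore contains
infinitely many effective divisors, and so $\gamma\le2n$.

Abramovich~\cite{Abr} proved that $\gamma\ge\lambda_1|G|/24$, where
$\lambda_1$ is the bottom of the nonzero spectrum of the Laplacian for
$\Gamma(p)$. Kim and Sarnak~\cite{KS} proved that $\lambda_1\ge975/4096$.
Hence $\gamma>|G|/101$ and $n>p(p^2-1)/404$. This exceeds $1$ for
$p\ge11$. For $p=7$ we have $\gamma=3$, and so again $n>1$.
\end{proof}

\subsection{Large $K$}

\begin{proof}[Proof of Theorem~\ref{theorem:K}]
Let $g_1,\ldots,g_k$ be the nontrivial elements of $\SL_2(\F_p)$, and
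consider covers of $\PP^1$ with branch cycles
$(g_1,g_1^{-1},\ldots,g_k,g_k^{-1})$. When the branch points come together
in consecutive pairs, the limit is an admissible cover~\cite{HM} all of
whose components are rational. By $(**)$, some cover of this type over
$\Qbar$ is degenerate, and so is its quotient $Y$ by $\pm1$. The cover and
its automorphisms are defined over a number field $K_0\supset\mu_p$. This
gives a family over every $K\supset K_0$, to which we apply
Proposition~\ref{prop:special}.

Let $T$ be one of the resulting stable cosets, and suppose that some
$g\in G$ has no fixed point on $T$. Then for almost all places $v$ of $K$,
no conjugate of $g$ has a fixed point on the reduction of $T$ at any place
above $v$. Choose a branch point $s_0$ of $Y'$ with inertia group
$\langle g\rangle$, and a large place $v$ with $s_0\in K_v$. Require that
$v(s-s_0)=1$. Then an element of inertia at $v$ maps to a conjugate of $g$.
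A $K$-rational class on $X(\rhobar_t,e)$ is a class on $X$ on which Galois
acts through $\rhobar_t$, so its reduction is fixed by this conjugate. Such
a class cannot lie in $T$. We impose a condition of this kind for each such
$T$, using different places, and take $s\notin\Theta$.

Let $n=\delta(\rhobar_t)$. The class of a non-cuspidal point of degree $n$
lies in a stable coset $T$ on which every element of $G$ has a fixed point.
If $T$ is a point then $n=d(p)$ as before. Otherwise $T$ is a torsor under
a nonzero abelian subvariety $J'$. Its class in $H^1(G,J'(\C))$ is trivial
on every cyclic subgroup of $G$. There are cyclic subgroups of orders $p$,
$(p-1)/2$ and $(p+1)/2$, and the greatest common divisor of their indices
is $2$. So the class is killed by $2$, which means that $T+T$ contains a
$G$-invariant element. This is a class of degree $2n$ containing infinitely
many effective divisors. By Proposition~\ref{prop:half}, $2n\ge d(p)$.
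\end{proof}

We have not determined the exact maximum of $\delta(\rhobar)$ over a number
field. Granting (BL), the only obstacle is the possible presence of stable
cosets of positive dimension and degree less than $d(p)$. For any $p$ for
which there are none, the proof of Theorem~\ref{theorem:Q} gives
$\delta(\rhobar)=d(p)$ over $\Q$. It would be interesting to know whether
this is the case for all large $p$.

\end{document}
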